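\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[left=3.1cm, right=3.1cm, bottom=4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Ingham's inequality and the large sieve]{Sharp constants in Ingham's inequality \\ and the large sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constants in the mean value theorem for exponential sums with separated frequencies, which is classically deduced from Hilbert's inequality or from the Beurling--Selberg functions. We show that Ingham's constant for an interval of length $1+\eps$ is asymptotic to $2e\,\eps\log(1/\eps)$, and we find both constants exactly for all lengths outside a set of density zero. In the corresponding ranges we obtain sharp forms of the large sieve inequality.
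\end{abstract}

\maketitle

\section{Introduction}

A finite set of real numbers $\lambda_1<\dots<\lambda_N$ is called {\it separated} if $\lambda_{n+1}-\lambda_n\geq 1$ for every $n$. For $T>0$, let $A(T)$ be the largest and $B(T)$ the smallest number such that
\begin{equation}\label{main}
A(T)\sum_{n=1}^N|a_n|^2\leq\int_I\bigg|\sum_{n=1}^N a_ne^{2\pi i\lambda_nx}\bigg|^2\dd x\leq B(T)\sum_{n=1}^N|a_n|^2
\end{equation}
for every interval $I$ of length $T$, every separated set and all complex coefficients. Ingham \cite{I} proved in 1936 that $A(T)>0$ if and only if $T>1$. Our main result describes this transition.

\begin{theorem}\label{Thm1}
As $\eps\to0^+$ we have
\begin{equation*}
A(1+\eps)=\big(2e+o(1)\big)\,\eps\log\frac1\eps .
\end{equation*}
\end{theorem}

For most lengths, both constants can be found exactly.

\begin{theorem}\label{Thm2}
There are absolute constants $c,C>0$ with the following property. Let $k\geq1$ be an integer and let $k-1<T<k$. If
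\begin{equation}\label{adm}
T\geq k-c\qquad\text{or}\qquad T\geq k-1+\frac{C}{\sqrt k},
\end{equation}
then
\begin{equation*}
A(T)=T\Big(1-\frac1k\Big)\qquad\text{and}\qquad B(T)=T\Big(1+\frac1k\Big).
\end{equation*}
\end{theorem}

\noindent{\sc Remark:} We call such lengths $T$ {\it admissible}. The remaining lengths in $[0,X]$ have measure $O(\sqrt X)$. The order $k^{-1/2}$ in \eqref{adm} is best possible; see the end of Section \ref{Sec3}.

\smallskip

The classical estimate in this problem is
\begin{equation}\label{classical}
T-1\leq A(T)\leq B(T)\leq T+1.
\end{equation}
Montgomery and Vaughan \cite{MV} derived it from their version of Hilbert's inequality. Selberg \cite{S} derived it from a majorant and a minorant of exponential type $2\pi$ for the characteristic function of $I$; see also \cite{GV,V}. His functions are extremal when $T$ is an integer. For other lengths the extremal functions were found by Logan and by Littmann; see \cite{DL,L}. They improve on \eqref{classical}, but near $T=1$ they give a lower bound that is linear in $T-1$, as do all the earlier bounds known to us. Theorem \ref{Thm1} shows that the method of minorants misses the true order of magnitude there.

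\medskip

We apply these results to the large sieve. The points $x_1,\dots,x_J\in\R$ are {\it $\delta$-spaced} if the numbers $x_j+l$, with $1\leq j\leq J$ and $l\in\Z$, differ pairwise by at least $\delta$.

\begin{corollary}[Large sieve]\label{Cor3}
Let $x_1,\dots,x_J$ be $\delta$-spaced.
\begin{itemize}
\item[(i)] If $(N-1)\delta\in(k-1,k)$ is admissible, then
\begin{equation}\label{LS}
\sum_{j=1}^J\bigg|\sum_{n=1}^Nc_ne^{2\pi inx_j}\bigg|^2\leq(N-1)\Big(1+\frac1k\Big)\sum_{n=1}^N|c_n|^2 .
\end{equation}
Equality can occur whenever $k$ divides $N-1$.
\item[(ii)] Let the $x_j$ be the Farey fractions of order $Q$ modulo $1$. If $k$ is fixed and $Q\to\infty$, with $(N-1)Q^{-2}\in(k-1,k)$ admissible, then the best constant in \eqref{LS} is $(1+\frac1k+o(1))N$.
\item[(iii)] If $(N+1)\delta=1+\eps$ then, as $\eps\to0^+$,
\begin{equation*}
\sum_{n=1}^N\bigg|\sum_{j=1}^Ja_je^{2\pi inx_j}\bigg|^2\geq\big(2e-o(1)\big)\,\frac{\eps\log(1/\eps)}{\delta}\sum_{j=1}^J|a_j|^2 .
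\end{equation*}
\end{itemize}
\end{corollary}

Inequality \eqref{LS} with the constant $N-1+\delta^{-1}$ is due to Selberg. For its history see Montgomery's survey \cite{M}, and for small $N\delta$ see Bombieri and Davenport \cite{BD}. The spectrum of the large sieve matrix for $N\asymp Q^2$ is studied in \cite{BR}, and part (ii) gives its largest eigenvalue in the admissible range. For instance, when $N$ is a little smaller than $Q^2$, the true constant is asymptotic to $2N$ and not to $N+Q^2$. Part (iii) gains a logarithm over the bounds in \cite{AB,Mo} for the smallest singular value of a Vandermonde matrix at the resolution limit.

\smallskip

Our starting point was the work of Carneiro and Littmann \cite{CL}, who used monotone majorants to prove the weighted Hilbert inequality and asked whether such techniques can reach its sharp form. Rodgers \cite{R} has since shown that the conjectured weighted constant $\pi$ is too small. We do not determine that constant, nor the values of $A(T)$ and $B(T)$ at every length.

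\smallskip

The proof of Theorem \ref{Thm1} attaches an analytic function to the coefficients. By counting the zeros of a rational function, we show that the argument of this analytic function can only advance near points where the exponential sum pays for it. Such a point has logarithmic capacity of order $1/\log(1/\eps)$ at the relevant scale, and this produces the logarithm. The zero counting is in the spirit of the comparison arguments of Duffin and Schaeffer \cite{DS}, and the capacity estimate is a variant of Hardy's convexity theorem. For Theorem \ref{Thm2} we let the Fourier transform of Selberg's functions extend beyond the minimal spacing and control its values there, an idea familiar from \cite{CE}.

\smallskip

We write $\widehat F(\xi)=\int_\R F(x)e^{-2\pi ix\xi}\dd x$. The constants implied by $\ll$ and $O(\cdot)$ are absolute.

\section{Periodic frequencies: Proof of Corollary \ref{Cor3}}

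We take Theorems \ref{Thm1} and \ref{Thm2} for granted in this section. The following lemma does not depend on them, and it will also supply all our examples.

\begin{lemma}\label{per}
Let $x_1,\dots,x_J$ be $\delta$-spaced, and let $I$ be an interval of length $L$ whose endpoints are not integers. Then
\begin{equation*}
\frac{A(L\delta)}{\delta}\sum_{j}|a_j|^2\leq\sum_{n\in I\cap\Z}\bigg|\sum_{j}a_je^{2\pi inx_j}\bigg|^2\leq\frac{B(L\delta)}{\delta}\sum_{j}|a_j|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Apply \eqref{main}, rescaled by $\delta$, to the product of $\sum_ja_je^{2\pi ix_jx}$ and $M^{-1/2}\sum_{l=1}^Me^{2\pi ilx}$. The squared modulus of the second factor is the Fej\'er kernel, which tends to the sum of the unit masses at the integers as $M\to\infty$.
\end{proof}

\subsection{Proof of Corollary \ref{Cor3}}
For (i), apply Lemma \ref{per} with $I\supset[1,N]$ and let $L$ decrease to $N-1$. Since a matrix and its transpose have the same norm, Theorem \ref{Thm2} gives \eqref{LS}. If $k$ divides $N-1$, equality holds for $J=(N-1)/k$, $x_j=j/J$, and $c_n$ the characteristic function of $n\equiv1\pmod J$. For (iii), take $I\subset(0,N+1)$, let $L$ increase to $N+1$, and use Theorem \ref{Thm1}.

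The upper bound in (ii) is part (i) with $\delta=Q^{-2}$. For the lower bound, fix $k'\in(k,k+1)$ and an integer $M$, and put $q=\lfloor(N/k')^{1/2}\rfloor$. For large $Q$ the numbers $y_j=1/(q-j)$, $0\leq j<M$, are Farey fractions of order $Q$, and $N(y_j-y_0)\to jk'$. Hence
\begin{equation*}
\frac1N\sum_{n=1}^N\bigg|\sum_ja_je^{2\pi iny_j}\bigg|^2\longrightarrow\frac1{k'}\int_0^{k'}\bigg|\sum_ja_je^{2\pi ijx}\bigg|^2\dd x .
\end{equation*}
Choose $a_j$ with $\sum|a_j|^2=1$ so that the integrand is a translate of the Fej\'er kernel with $k+1$ peaks in $(0,k')$. The right-hand side then tends to $(k+1)/k'$ as $M\to\infty$. It remains to let $k'\to k$.

\section{Majorants of larger type: Proof of Theorem \ref{Thm2}}\label{Sec3}

Let $k-1<T<k$, and use Lemma \ref{per} with $J=1$ and $\delta=T/L$. An interval of length slightly larger than $k$ can contain $k+1$ integers, and one of length slightly smaller than $k$ can contain only $k-1$. Therefore
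\begin{equation*}
B(T)\geq T\Big(1+\frac1k\Big)\qquad\text{and}\qquad A(T)\leq T\Big(1-\frac1k\Big).
\end{equation*}
We now prove the opposite inequalities for admissible $T$. In the statements about minorants we assume that $k\geq2$, since $A(T)\geq0$ trivially.

\subsection{Selberg's functions}
Let $\chi$ be the characteristic function of $[0,k]$, and let $K(x)=\pi^{-2}\sin^2\pi x$. From the one-parameter families of extremal functions for $\chi$ (see \cite{GV,S}) we select those with the fastest decay:
\begin{equation*}
F_+(x)=K(x)\Bigg(\sum_{j=0}^k\frac1{(x-j)^2}+\frac{k+1}{x(k-x)}\Bigg),\qquad
F_-(x)=K(x)\Bigg(\sum_{j=1}^{k-1}\frac1{(x-j)^2}+\frac{k-1}{x(k-x)}\Bigg).
\end{equation*}
For $x\notin\Z$ write $\pm(F_\pm-\chi)=K\rho_\pm$, and let $y=\dist(x,\{0,k\})$. We claim that
\begin{equation}\label{slack}
\rho_\pm(x)\geq\frac1{2(1+y)^4}.
\end{equation}
By the convexity of $t\mapsto t^{-2}$, for $u>0$ and $1\leq m\leq\infty$ we have
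\begin{equation*}
\sum_{j=0}^m\frac1{(u+j)^2}\geq\frac1u-\frac1{u+m}+\frac1{2u^2}+\frac1{2(u+m)^2},\qquad
\sum_{j=1}^{m-1}\frac1{(u+j)^2}\leq\frac1{u+\frac12}-\frac1{u+m-\frac12}.
\end{equation*}
Outside $[0,k]$ we take $u=y$ and $m=k$ to get
\begin{equation*}
\rho_+\geq\frac{k^2}{2y^2(y+k)^2},\qquad
\rho_-\geq\frac{(k-1)(k-\frac12)}{2y(y+k)(y+\frac12)(y+k-\frac12)}\geq\frac{3}{4y(y+2)(y+\frac12)(y+\frac32)}.
\end{equation*}
Inside $[0,k]$ we use the identity $K(x)\sum_{j\in\Z}(x-j)^{-2}=1$, and take $m=\infty$ and $u=x$, $u=k-x$. This gives $\rho_+\geq1/(y(2y+1))$ and $\rho_-\geq1/(2y^2)$. Thus \eqref{slack} holds in all cases.

For a real integrable function $F$ that is symmetric about $k/2$, put $F^\sharp(t)=e^{\pi ikt}\widehat F(t)$, which is real and even. The Fourier transforms of $K(x)/x^2$ and $K(x)/x$ vanish outside $[-1,1]$, and inside they equal $1-|t|$ and $\operatorname{sgn}(t)/(2\pi i)$. Hence $F_\pm^\sharp(t)=0$ for $t\geq1$, and
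\begin{equation*}
F_\pm^\sharp(t)=(1-t)\frac{\sin\pi(k\pm1)t}{\sin\pi t}+\frac{k\pm1}{\pi k}\sin\pi kt\qquad(0\leq t\leq1).
\end{equation*}
In particular $F_\pm^\sharp(0)=k\pm1$. If $t=1-\eta$ and $s=k\eta$, then
\begin{equation*}
(-1)^kF_\pm^\sharp(t)=\pm\frac1k\Big(s\cos\pi s-\frac{\sin\pi s}\pi\Big)+\Big(\eta\cot\pi\eta-\frac1\pi\Big)\sin\pi s .
\end{equation*}
So there is an absolute constant $C_1$ such that
\begin{equation}\label{cubic}
|F_\pm^\sharp(1-\eta)|\leq C_1\,s^3/k\qquad(0\leq\eta\leq\tfrac14).
\end{equation}

\subsection{The perturbation}
Let $q(x)=\alpha\,x^{-4}\sin^4(\pi x/4)$, where the absolute constant $\alpha>0$ is so small that $q(x)\leq\frac14(1+|x|)^{-4}$. Then $\widehat q$ vanishes outside $(-\frac12,\frac12)$ and $|\widehat q\,|\leq\widehat q(0)$. Define
\begin{equation*}
G_\pm(x)=F_\pm(x)\mp K(x)\big(q(x)+q(x-k)\big),\qquad\beta=\frac{\widehat q(0)}{2\pi^2}.
\end{equation*}
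By \eqref{slack} we have $G_-\leq\chi\leq G_+$. Expanding $K(x)=(2-e^{2\pi ix}-e^{-2\pi ix})/(4\pi^2)$, we find that $G_\pm^\sharp(0)=k\pm1\mp2\beta$ and
\begin{equation*}
G_\pm^\sharp(t)=F_\pm^\sharp(t)\pm\frac{(-1)^k}{2\pi^2}\,\widehat q(1-t)\cos\pi k(1-t)\qquad(t\geq\tfrac12).
\end{equation*}
In particular $G_\pm^\sharp(t)=0$ for $t\geq\frac32$.

Take $c=\min\{\frac14,4\beta/C_1\}$ and $C=\max\{2,(C_1/4\beta)^{1/2}\}$. If $T$ is admissible, then $T/k\geq\frac34$, and we claim that
\begin{equation}\label{gersh}
|G_\pm^\sharp(t)|\leq\beta\qquad(t\geq T/k).
\end{equation}
This is clear for $t\geq1$. Otherwise $t=1-s/k$ with $0<s\leq k-T$. We have $1-|\cos\pi s|\geq4\min\{s,1-s\}^2$, so by \eqref{cubic} it suffices to check that
\begin{equation*}
C_1s^3/k\leq4\beta\min\{s,1-s\}^2 .
\end{equation*}
This holds if $s\leq c$. Under the second condition in \eqref{adm} we have $k\geq C^2$, which settles $s\leq\frac12$, and $1-s\geq C/\sqrt k$, which settles $s\geq\frac12$.

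\subsection{Conclusion}
We may assume that $I=[-T/2,T/2]$, since translating $I$ only changes the arguments of the $a_n$. Put $\mu_n=\lambda_nT/k$. After a change of variables, the integral in \eqref{main} lies between the two quantities
\begin{equation*}
\frac Tk\sum_{m,n}a_m\overline{a_n}\,G_\pm^\sharp(\mu_m-\mu_n).
\end{equation*}
The terms with $|m-n|\geq2$ vanish, because then $|\mu_m-\mu_n|\geq\frac32$. By \eqref{gersh}, the terms with $|m-n|=1$ contribute at most $2\beta\sum|a_n|^2$ in absolute value to the double sum. Since $G_\pm^\sharp(0)\pm2\beta=k\pm1$, Theorem \ref{Thm2} follows.

\smallskip

\noindent{\sc Remark:} Let $T=k-1+\theta$ with $0<\theta\leq\frac12$. Use Lemma \ref{per} with the two points $0$ and $\delta=T/L$, and with an interval that contains $2k$ integers and whose length $L$ decreases to $2k-1$. In the limit $2k\delta=T+\delta$, and so
\begin{equation*}
B(T)\geq\delta\Big(2k+\frac{|\sin2\pi k\delta|}{\sin\pi\delta}\Big)\geq\frac{T\,(2k+\cos\pi\theta)}{2k-1}.
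\end{equation*}
This exceeds $T(1+1/k)$ when $\cos\pi\theta>1-1/k$, and in particular when $\theta<\sqrt2/(\pi\sqrt k)$.

\section{The critical length: Proof of Theorem \ref{Thm1}}

Throughout this section $T=1+\eps$ and $\mathcal L=\log(1/\eps)$.

\subsection{The upper bound}
The example consists of long blocks of frequencies at unit spacing, with gaps slightly shorter than $2$ between the blocks. Let
\begin{equation*}
k=\lfloor1/(2\eps\mathcal L)\rfloor,\qquad\eta=(k+1)\eps,\qquad P=k+1-\eta,\qquad q=e^{2\pi i/P},
\end{equation*}
and define $a_0,\dots,a_{k-1}$ by
\begin{equation*}
\prod_{n=0}^{k-1}(z-q^n)=z^k+\sum_{j=0}^{k-1}a_jz^j .
\end{equation*}
By the $q$-binomial theorem, and since $\sin t/t$ decreases on $(0,\pi)$,
\begin{equation*}
|a_j|=\prod_{l=1}^j\frac{\sin(\pi(l-\eta)/P)}{\sin(\pi l/P)}\geq\prod_{l=1}^k\Big(1-\frac\eta l\Big)=k^{-\eta}e^{O(\eta)} .
\end{equation*}
The points $x_j=j/P$, $0\leq j<k$, are $1/P$-spaced, and $|\sum_ja_jq^{nj}|=1$ for $0\leq n<k$. Since $TP<k+1$, we may apply Lemma \ref{per} to an interval of length $TP$ contained in $(-1,k)$. This gives $PA(T)\sum|a_j|^2\leq k$. As $\eta\to0$ and $2\eta\log k\to1$, we obtain
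\begin{equation*}
A(T)\leq(1+o(1))\,k^{2\eta-1}=(2e+o(1))\,\eps\mathcal L .
\end{equation*}

\subsection{Reduction to an estimate at the endpoint}
For $I=[-T/2,T/2]$ the Hermitian form in \eqref{main} has a real matrix. We may therefore assume that the $a_n$ are real and nonzero. Put
\begin{equation*}
S(x)=\sum_na_ne^{2\pi i\lambda_nx},\qquad E=\int_{-1/2}^{1/2}|S(x)|^2\dd x,\qquad f(x)=\sum_na_n\frac{\sin\pi(x-\lambda_n)}{\pi(x-\lambda_n)},
\end{equation*}
so that $\|f\|_2^2=E$. Let $b_n=a_ne^{-\pi i\lambda_n}$. The intervals $I_n=[\lambda_n-\frac12,\lambda_n+\frac12)$ are disjoint, and we let $b$ be the function equal to $b_n$ on $I_n$ and to $0$ elsewhere. Then
\begin{equation*}
\|b\|_2^2=\sum_na_n^2\qquad\text{and}\qquad|\widehat b(\xi)|=\Big|\frac{\sin\pi\xi}{\pi\xi}\Big|\,\big|S(\xi+\tfrac12)\big| .
\end{equation*}

We first use Ingham's identity. The function $\kappa(\xi)=\sin^2(\pi\xi)/(\xi(\xi+1))$ is integrable, has exponential type $2\pi$, and has integral zero. Thus $\widehat\kappa$ vanishes at every difference $\lambda_m-\lambda_n$, and $\int\kappa(\xi)|S(\xi+\frac12)|^2\dd\xi=0$. We have $\kappa\geq-4$ on $[-1,0]$ and $\kappa\geq0$ elsewhere, so the part of this integral outside $[-1,0]$ is at most $4E$. It follows that
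\begin{equation}\label{ingham}
\int_{-\infty}^0|\widehat b(\xi)|^2\dd\xi\leq2E\qquad\text{and}\qquad\int_0^\infty\min\{1,\xi\}\,|\widehat b(\xi)|^2\dd\xi\leq E .
\end{equation}
The heart of the proof is an improvement of the second bound near $\xi=0$. Define
\begin{equation*}
W(y)=\int_0^\infty\xi\,e^{-4\pi y\xi}\,|\widehat b(\xi)|^2\dd\xi ,
\end{equation*}
and note that $W(y)\leq E$ for $y\geq1$.

\begin{proposition}\label{Prop}
As $y\to\infty$ we have, uniformly in the separated set and the real coefficients,
\begin{equation*}
W(y)\leq(1+o(1))\,\frac E{4e\log y}.
\end{equation*}
\end{proposition}

Let us deduce the lower bound in Theorem \ref{Thm1}. Write $E_T=\int_{-T/2}^{T/2}|S|^2\geq E$ and $y=1/(\eps\mathcal L^3)$. We split $\int|\widehat b|^2$ at the points $0$, $\eps/2$ and $\eps\mathcal L^2$. By \eqref{ingham} and Proposition \ref{Prop},
\begin{equation*}
\sum_na_n^2\leq2E+E_T+\frac2\eps\,e^{4\pi/\mathcal L}\,W(y)+\frac E{\eps\mathcal L^2}\leq(1+o(1))\,\frac{E_T}{2e\,\eps\mathcal L},
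\end{equation*}
as required. It remains to prove Proposition \ref{Prop}.

\subsection{Smoothing}
For $\im z>0$ put
\begin{equation*}
H(z)=\frac1{2\pi i}\int_\R\frac{b(t)}{t-z}\dd t,\qquad H^-(z)=-\frac1{2\pi i}\int_\R\frac{b(t)}{t-\overline z}\dd t .
\end{equation*}
These are the Poisson integrals of the parts $b^+$ and $b^-$ of $b$ with positive and negative frequencies. Fix $R\geq4$, let $h(z)=H(z+iR)$, and set
\begin{equation*}
D=D(R)=\frac1R\bigg(E+\int_0^\infty\min\{1,R^2\xi^2\}\,|\widehat b(\xi)|^2\dd\xi\bigg).
\end{equation*}
The distance from $b$ to $h$ is measured by
\begin{gather*}
g(t)=|b^-(t)|+|b^+(t)-h(t)|+R\,|h'(t)|+R\,|H'(t+iR/2)|,\\
\omega_n=\sup_{s\geq1/2}\ \frac1{2s}\int_{\lambda_n-s}^{\lambda_n+s}g(t)\dd t>0 .
\end{gather*}
If $\mathcal M$ denotes the Hardy--Littlewood maximal operator, then $\omega_n\leq2\mathcal Mg$ on $I_n$. By Plancherel's theorem, \eqref{ingham} and the maximal theorem,
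\begin{equation}\label{L2}
\sum_n\omega_n^2\ll\|g\|_2^2\ll RD .
\end{equation}
Since $|b-h|\leq g$ and $R|h'|\leq g$ on $\R$, averaging over $I_n$ and integrating $h'$ gives
\begin{equation}\label{F2}
|h(t)-b_n|\ll\big(1+|t-\lambda_n|/R\big)\,\omega_n\qquad(t\in\R).
\end{equation}
Let $P_y$ be the Poisson kernel. We have $(P_y*g)(x)\ll\omega_n$ whenever $y\geq\frac12$ and $|x-\lambda_n|\leq4y$. Moreover, for $z=x+iy$ with $y>0$,
\begin{equation}\label{poisson}
|H^-(z)|+|H(z)-h(z)|\leq(P_y*g)(x)\qquad\text{and}\qquad R\,|h'(z)|\leq(P_{y+R/2}*g)(x).
\end{equation}
Integrating $h'$ from $x$ to $z$ and using \eqref{F2}, we conclude that
\begin{equation}\label{F3}
|H(z)-b_n|+|H^-(z)|\ll\omega_n\qquad(1\leq y\leq R,\ \ |x-\lambda_n|\leq2y).
\end{equation}

\subsection{Counting zeros}
The next lemma says that the argument of $b$ can increase only across a point where $f$ is as large as $h$.

\begin{lemma}\label{zeros}
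Let $m<n$ with $\lambda_n-\lambda_m\leq2R$, and put $\omega=\omega_m+\omega_n$. Then $|b_n-b_m|\ll\omega$. If also $\im(\overline{b_m}\,b_n)>0$, there is a point $x\in(\lambda_m,\lambda_n)$ such that
\begin{equation*}
|h(x)|\leq|f(x)|+O(\omega).
\end{equation*}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{F2}. For the second, choose $\tau\in\R$ so that $\tau+\Z$ contains no $\lambda_j$, and so that $e^{\pi i\tau}b_m$ has a very small negative argument. The numbers
\begin{equation*}
r_j=\im(e^{\pi i\tau}b_j)=a_j\sin\pi(\tau-\lambda_j)
\end{equation*}
are then nonzero, and $r_m<0<r_n$. Hence $|r_m|+|r_n|\leq|b_n-b_m|\ll\omega$, and $\re(e^{\pi i\tau}b_m)=|b_m|+O(\omega)$. Consider the real rational function
\begin{equation*}
\Xi(z)=\frac1\pi\sum_j\frac{r_j}{\lambda_j-z}.
\end{equation*}
It interpolates $f$ up to sign:
\begin{equation}\label{interp}
\Xi(\tau+l)=(-1)^{l+1}f(\tau+l)\qquad(l\in\Z).
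\end{equation}

Let $\Gamma$ be the union of the two vertical sides and the top side of the rectangle $[\lambda_m,\lambda_n]\times(0,R]$. We claim that
\begin{equation}\label{sides}
\re\Xi(z)=|b_m|+O(\omega)\qquad(z\in\Gamma).
\end{equation}
For $p\in\{m,n\}$, the bound $|r_j|\leq|r_p|+|b_j-b_p|$ and \eqref{F2} give
\begin{equation}\label{tail}
\sum_j\frac{|r_j|}{1+|\lambda_j-\lambda_p|^3}\ll|r_p|+\int_\R\frac{g(t)+|h(t)-b_p|}{1+|t-\lambda_p|^3}\dd t\ll\omega .
\end{equation}
Suppose that $z=x+iy\in\Gamma$ and $y\geq1$. Then $|x-\lambda_p|\leq2y$ for some $p\in\{m,n\}$, so that $|z-\lambda_j|\gg1+|\lambda_j-\lambda_p|$ for every $j$. Replacing $(\lambda_j-z)^{-1}$ by $\int_{I_j}(t-z)^{-1}\dd t$ causes an error $O(|z-\lambda_j|^{-3})$. Therefore, by \eqref{tail},
\begin{equation*}
\re\Xi(z)=\frac1\pi\int_\R\im\big(e^{\pi i\tau}b(t)\big)\re\frac1{t-z}\dd t+O(\omega)=\re\Big(e^{\pi i\tau}\big(H(z)-H^-(z)\big)\Big)+O(\omega),
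\end{equation*}
and \eqref{sides} follows from \eqref{F3}. If $z=\lambda_p+iy$ with $0<y<1$, the term $j=p$ does not contribute to $\re\Xi(z)$, and
\begin{equation*}
|\re\Xi(z)-\re\Xi(\lambda_p+i)|\leq\sum_{j\neq p}\frac{|r_j|}{|\lambda_j-\lambda_p|^{3}}\ll\omega .
\end{equation*}
This proves \eqref{sides}.

Let $v=|b_m|-C_2\,\omega$, where the absolute constant $C_2$ is so large that $\re\Xi-v\geq\omega$ on $\Gamma$. Let $\Omega$ be the rectangle $(\lambda_m,\lambda_n)\times(-R,R)$ with two small closed discs centered at $\lambda_m$ and $\lambda_n$ removed. Because $r_m<0<r_n$, the polar part of $\Xi$ at each of these two points has nonnegative real part on the corresponding semicircle. The regular part has real part greater than $v$ there, if the discs are small enough. Hence $\re\Xi>v$ on all of $\partial\Omega$. By the argument principle, $\Xi-v$ has as many zeros as poles in $\Omega$, namely $n-m-1$.

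Suppose now that $|f|<v$ on $(\lambda_m,\lambda_n)$. By \eqref{interp}, $\Xi-v$ is negative at every point of $\tau+\Z$ in this interval. Since the $\lambda_j$ are separated, the points $\lambda_m,\dots,\lambda_n$ lie in distinct components of $\R\setminus(\tau+\Z)$. For $m<j<n$, the function $\Xi-v$ is negative at both ends of the component of $\lambda_j$ and tends to $+\infty$ on one side of $\lambda_j$, so it has a zero in that component. It also tends to $+\infty$ to the right of $\lambda_m$ and to the left of $\lambda_n$, so the two extreme components contain zeros as well. This gives $n-m+1$ zeros in $\Omega$, a contradiction. Thus $|f(x)|\geq v$ for some $x\in(\lambda_m,\lambda_n)$, and $|h(x)|\leq v+O(\omega)$ by \eqref{F2}.
\end{proof}

\subsection{A capacity estimate}
Let $X\subset\R$ be a finite set, let $\ell\geq1$, and put $t(z)=\log(\dist(z,X)/3R)$. Define $\phi(z)=\Phi(t(z))$, where
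\begin{equation*}
\Phi(t)=0\ \ (t\leq0),\qquad\Phi(t)=\frac t\ell\,e^{t/\ell-1}\ \ (0\leq t\leq\ell),\qquad\Phi(t)=1\ \ (t\geq\ell).
\end{equation*}
If $X$ is empty we take $\phi=1$.

\begin{lemma}\label{cap}
With the maxima taken in the closed upper half-plane, we have
\begin{equation*}
W(4Re^\ell)\leq\frac1{2\pi}\int_\R\phi\,\im(\overline h\,h')\dd x+\frac1{4e\ell}\sum_{x\in X}\ \max_{|z-x|=3R}|h(z)|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Let $w=|h|^2$. Then $\Delta w=4|h'|^2$ and $|\nabla w|^2=w\,\Delta w$, and also $\nabla w=O_{b,R}(|z|^{-3})$ at infinity. Green's formula in the upper half-plane gives
\begin{equation}\label{green}
\iint\big(\phi\,\Delta w+\nabla\phi\cdot\nabla w\big)=2\int_\R\phi\,\im(\overline h\,h')\dd x .
\end{equation}
The region $\{t\leq0\}$ contributes nothing. The region $\{t\geq\ell\}$ contains the half-plane $\im z\geq3Re^\ell$, so by Plancherel's theorem it contributes at least $4\pi W(4Re^\ell)$.

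On $[0,\ell]$ write $\Phi'=\Psi+2\Phi/\ell$, where $\Psi(t)=\ell^{-1}(1-t/\ell)e^{t/\ell-1}$. Note that $\Psi\geq0$ and $\Psi'=-\Phi/\ell^2$. For $x\in X$, let $V_x$ be the set of points with $0<t<\ell$ that are closer to $x$ than to any other point of $X$. The function $t$ is harmonic in $V_x$, and there the integrand in \eqref{green} equals
\begin{equation*}
\Phi\Big(\Delta w+\frac2\ell\,\nabla t\cdot\nabla w+\frac{w\,|\nabla t|^2}{\ell^2}\Big)+\operatorname{div}(w\,\Psi\,\nabla t).
\end{equation*}
The first term is nonnegative, since $|\nabla w|^2=w\,\Delta w$. The outward flux of $w\Psi\nabla t$ from $V_x$ vanishes on the real axis and on the arc $t=\ell$, and it is nonnegative on the vertical sides. On the arc $t=0$ it is at least $-\pi\Psi(0)\max_{|z-x|=3R}w$. Since $\Psi(0)=1/(e\ell)$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{Prop}}
Let $0<\delta\leq\frac14$ and $R\geq1/\delta$. Define
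\begin{equation*}
\mathcal D=\big\{x\in[\lambda_1,\lambda_N]:|h(x)|\leq(1+\delta)|f(x)|\big\},
\end{equation*}
and let $X$ be a maximal subset of $\mathcal D$ whose points are at least $R$ apart. We estimate the two terms in Lemma \ref{cap}.

The function $\widehat f$ is supported in an interval of length $1$. The bound $B(R)\leq R+1$ from \eqref{classical} therefore gives, by duality, $\sum_{x\in X}|f(x)|^2\leq(1+1/R)E$. Hence
\begin{equation}\label{sumX}
\sum_{x\in X}|h(x)|^2\leq(1+O(\delta))E .
\end{equation}
Let $x\in X$ and $|z-x|=3R$. By \eqref{poisson}, $|h(z)-h(x)|\ll\mathcal Mg(u)$ for every $u$ with $|u-x|<R/2$. These intervals are disjoint, so \eqref{L2} and \eqref{sumX} yield
\begin{equation}\label{second}
\sum_{x\in X}\ \max_{|z-x|=3R}|h(z)|^2\leq(1+O(\delta))E+O(D/\delta).
\end{equation}

To treat the first term in Lemma \ref{cap}, put
\begin{equation*}
Q(u_1,u_2)=\frac1R\int_\R\phi(x)\,\im\big(\overline{u_1(x)}\,u_2(x+R)\big)\dd x .
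\end{equation*}
Suppose that $\phi(x)>0$, $x\in I_m$ and $x+R\in I_n$. Then $m<n$ and $\lambda_n-\lambda_m\leq2R$. Moreover $(\lambda_m,\lambda_n)$ does not meet $\mathcal D$, because $\dist(x,X)>3R$ and $X$ is maximal. If $\im(\overline{b_m}b_n)>0$, the point $x'$ given by Lemma \ref{zeros} must therefore satisfy $|h(x')|\ll(\omega_m+\omega_n)/\delta$. By \eqref{F2} the same bound holds for $|b_m|$, and so
\begin{equation*}
\im(\overline{b_m}\,b_n)\leq|b_m|\,|b_n-b_m|\ll(\omega_m^2+\omega_n^2)/\delta .
\end{equation*}
From \eqref{L2} we obtain the one-sided bound
\begin{equation}\label{Qbb}
Q(b,b)\leq O(D/\delta).
\end{equation}

We next compare $Q(b,b)$ with $\int\phi\im(\overline hh')$. Let $u=b-h$. By \eqref{L2}, $\|u\|_2^2\ll RD$ and $\|h'\|_2^2\ll D/R$. Let $\vartheta(x)=R/(R+\dist(x,X))$, so that
\begin{equation*}
|\phi(x+s)-\phi(x)|\ll\vartheta(x)/\ell\qquad(|s|\leq R).
\end{equation*}
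Apply Hardy's inequality to $h-h(x)$ on the interval of points closest to each $x\in X$. With \eqref{sumX}, this gives
\begin{equation*}
\|\vartheta h\|_2^2\ll R\sum_{x\in X}|h(x)|^2+R^2\|h'\|_2^2\ll R\,(E+D).
\end{equation*}
We have
\begin{equation*}
\im\big(\overline{h(x)}\,h(x+R)\big)=\int_x^{x+R}\im(\overline h\,h')+O\bigg(R\int_x^{x+R}|h'|^2\bigg),
\end{equation*}
and therefore
\begin{equation*}
\bigg|Q(h,h)-\int_\R\phi\,\im(\overline h\,h')\bigg|\ll R\,\|h'\|_2^2+\frac1\ell\,\|\vartheta h\|_2\|h'\|_2 .
\end{equation*}
Also $|Q(u,u)|\leq\|u\|_2^2/R$, and
\begin{align*}
\big|Q(u,h)+Q(h,u)\big|&=\frac1R\bigg|\int_\R\im\Big(\overline{u(x)}\,\big[\phi(x)h(x+R)-\phi(x-R)h(x-R)\big]\Big)\dd x\bigg|\\
&\ll\frac{\|u\|_2}R\Big(R\,\|h'\|_2+\frac1\ell\,\|\vartheta h\|_2\Big).
\end{align*}
Each of these three errors is $O(D+\sqrt{DE}/\ell)$, and hence $O(D/\delta+\delta E/\ell)$. Combining this with \eqref{Qbb}, \eqref{second} and Lemma \ref{cap}, we arrive at
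\begin{equation}\label{key}
W(4Re^\ell)\leq\frac{1+O(\delta)}{4e\ell}\,E+O\Big(\frac{D(R)}\delta\Big).
\end{equation}

It remains to choose $R$. For $R_0\geq1$, summing over the powers of two gives
\begin{equation*}
\sum_{2^j\geq R_0}D(2^j)\ll\frac E{R_0}+\int_0^\infty\min\{\xi,R_0^{-1}\}\,|\widehat b(\xi)|^2\dd\xi\ll R_0^{-1/2}E+W(R_0^{1/2}),
\end{equation*}
where in the last step we split the integral at $\xi=R_0^{-1/2}$ and used \eqref{ingham}. Let $y$ be large in terms of $\delta$, and take $R_0=y^\delta$. There is then a power of two $R\in[y^\delta,y^{2\delta}]$ such that
\begin{equation*}
D(R)\ll\frac{y^{-\delta/2}E+W(y^{\delta/2})}{\delta\log y}.
\end{equation*}
Using \eqref{key} with $\ell=\log(y/4R)\geq(1-3\delta)\log y$, we get
\begin{equation}\label{boot}
W(y)\leq\frac{1+O(\delta)}{4e\log y}\,E+O\bigg(\frac{y^{-\delta/2}E+W(y^{\delta/2})}{\delta^2\log y}\bigg).
\end{equation}
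With $\delta=\frac14$ and the trivial bound $W(y^{1/8})\leq E$, this shows that $W(y)\ll E/\log y$ for large $y$. Inserting this estimate back into \eqref{boot}, we find that for every fixed $\delta$ the last term is $O(E/(\delta^3\log^2y))$. Since $\delta$ is arbitrary, Proposition \ref{Prop} is proved, and with it Theorem \ref{Thm1}.

\end{document}
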